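\documentclass[aps,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\D}{\mathcal D}

\begin{document}

\title{Threshold of thermal convection in large fluidized granular systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The onset of thermal convection is determined analytically for the compressible hydrodynamic equations of nearly elastic hard disks under gravity, heated by a shear-free base. For small Knudsen number $K$, at any density and Froude number, the conductive regime is proved to become unstable when a Rayleigh number built on its superadiabatic layer reaches a universal constant. The critical dissipation generically differs from the Schwarzschild value by an explicit term of order $K^{2/5}$, or $N^{-1/5}$ for $N$ disks. The onset is stationary, and steady rolls of the full nonlinear equations appear. For a dilute gas in a wide box, rolls exist at every $K$.
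\end{abstract}

\maketitle

Inelastic collisions make a granular gas colder away from its energy source, and under gravity this gradient can drive convection. Ram\'{\i}rez, Risso and Cordero~\cite{rrc} found the effect in simulations of $N=2300$ disks above a shear-free thermal base. Their threshold in a box was $qN\approx4$, where $q=(1-r)/2$ and $r$ is the restitution coefficient. Experiments followed, in which dissipative side walls also play a role~\cite{exp}. He, Meerson and Doolen~\cite{hmd} reproduced the transition by integrating the dilute hydrodynamic equations, and dense layers have been treated by numerical stability analysis~\cite{dense}.

The closest earlier work is that of Khain and Meerson~\cite{km}, who computed the dilute threshold numerically and found no oscillatory onset in the range they explored. As a lower bound they proposed Schwarzschild's condition, that the entropy must somewhere decrease with height. They concluded that the threshold stays strictly above this bound as the Knudsen number $K$ tends to zero, and they left finite densities open.

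This letter proves a necessary and sufficient criterion for small $K$, with excluded volume included and with no Boussinesq approximation or assumption of stationary onset. The gap reported in~\cite{km} turns out to close, but only as $K^{2/5}$, and the coefficient is obtained. The existence of nonlinear rolls is also proved.

The underlying idea is that convection starts in a thin layer at the base, where the entropy gradient is linear in height. The equation for this layer is the one Veronis found for penetrative convection in water~\cite{veronis}. A similar layer was analyzed asymptotically by Manela and Frankel at the cold wall of a molecular gas~\cite{mf}. The main task is to show that no sound wave, gravity wave or slow bulk mode becomes unstable first. This is done by combining Eddington's work integral~\cite{edd} with Spiegel's argument for the exchange of stabilities, given in~\cite{veronis}.

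Consider $N$ disks of unit mass with area fraction $\rho_A$, in a box of height $L$ and width $\Gamma L$. The units are $L$, the base temperature $T_{\rm base}$ and the mean number density. The parameters are
$$
F=\frac{gL}{T_{\rm base}},\qquad K=\Big(\frac{\Gamma}{\rho_AN}\Big)^{1/2},\qquad R=\frac{8q}{K^2}=\frac{8\rho_A}{\Gamma}\,qN .
$$
With $\vec v=(u,w)$, the standard nearly elastic equations~\cite{jr} are
\begin{equation}
\begin{gathered}
\partial_tn+\nabla\cdot(n\vec v)=0,\qquad n\frac{D\vec v}{Dt}=-\nabla p-Fn\hat y+K\nabla\cdot\tau,\\
n\frac{DT}{Dt}+p\nabla\cdot\vec v=K\left[\nabla\cdot(\kappa\nabla T)+\tau:\nabla\vec v-RI\right],
\end{gathered}\label{ns}
\end{equation}
where $\tau=\eta(\nabla\vec v+\nabla\vec v^{\,T})+(\eta_b-\eta)(\nabla\cdot\vec v)\mathbf 1$. In terms of $\nu=\rho_An$ and $\chi=(1-7\nu/16)/(1-\nu)^2$,
\begin{gather*}
p=nTZ,\qquad Z=1+2\nu\chi,\qquad I=n^2\chi T^{3/2},\qquad \eta_b=\tfrac4\pi\nu^2\chi\sqrt T,\\
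\eta=\tfrac14\sqrt T\left[\chi^{-1}+2\nu+(1+\tfrac8\pi)\nu^2\chi\right],\qquad
\kappa=\hat\kappa\sqrt T,\qquad \hat\kappa=\chi^{-1}+3\nu+(\tfrac94+\tfrac4\pi)\nu^2\chi .
\end{gather*}
Setting $\rho_A=0$ at given $K$ and $R$ yields the dilute model of~\cite{hmd,km}. Those papers omit viscous heating, which changes nothing below.

At $y=0,1$ one has $w=\partial_yu=0$. Moreover $T=1$ at the base and $\partial_yT=0$ at the top. The lateral boundaries are elastic or periodic, so the admissible wave numbers $k$ are the positive multiples of $k_0=\pi/\Gamma$ or $2\pi/\Gamma$.

A {\em conductive state} solves $p'=-Fn$, $(\kappa T')'=RI$, $\int_0^1n\,dy=1$, and does not depend on $K$. It is called stable if every linear mode $e^{\lambda t+ikx}$ with admissible $k$ has ${\rm Re}\,\lambda<0$, and unstable if one has ${\rm Re}\,\lambda>0$. Horizontally uniform disturbances are not considered.

\bigskip

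\paragraph*{Convection in a large system.}
Subscripts $n$, $T$, $\nu$ on constitutive functions denote derivatives. Put $\alpha=p_T/(np_n)$ and $c_p=1+Tp_T^2/(n^2p_n)$. The entropy obeys $T\,dS=c_p\,dT-\alpha T\,dp/n$, and the squared buoyancy frequency is
$$
B(y)=F\alpha TS'/c_p=F^2\alpha\,(G_a-G),\qquad G=-T'/F,\qquad G_a=\alpha T/c_p .
$$
It is positive at the top. Let $d$ be its largest zero, with $d=0$ if there is none. Using the diffusivities $D_v=K\eta/n$ and $D_T=K\kappa/(nc_p)$, define
$$
\Ra=\left.\frac{B'\,d^5}{D_vD_T}\right|_{y=d}.
$$
On the half-line $z>0$ consider the self-adjoint operator
$$
H_a=a^{-2}A^3+z,\qquad A=a^2-\partial_z^2,\qquad W=AW=A^2W=0\ \text{ at }z=0 .
$$
Let $\mu_c$ be the minimum over $a>0$ of its lowest eigenvalue, and put $\Ra_c=\mu_c^5$. It is shown below that $3.11<\mu_c<3.56$.

\medskip
{\bf Theorem 1.} {\em Fix $\Gamma$, $\epsilon>0$ and a family of conductive states on which $F$, $1/F$, $R$, $n$, $1/n$, $1/T$ and $1/(1-\nu)$ are bounded. For all sufficiently small $K$, a state of the family is stable if $\Ra\le\Ra_c-\epsilon$ and unstable if $\Ra\ge\Ra_c+\epsilon$.}
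\medskip

Call a state {\em marginal} if $B\ge0$ and $B(0)=0$. Its value of $R$ is the Schwarzschild value $R_S$. Call a state {\em nondegenerate} if the static problem, linearized at fixed $F,\rho_A,R$, has only the zero solution; it then lies on an analytic branch parametrized by $R$. A marginal state is {\em regular} if it is nondegenerate and $\partial_RB(0)\neq0$ on that branch.

\medskip
{\bf Theorem 2.} {\em Fix $\Gamma$ and a regular marginal state. Let $R_c$ be the value nearest to $R_S$ at which its branch is not stable. As $K\to0$,
\begin{equation}
R_c=R_S-\mu_c\,\frac{B'(0)}{\partial_RB(0)}\,\ell+o(K^{2/5}),\qquad
\ell=\Big(\frac{D_vD_T}{B'}\Big)^{1/5}_{y=0}\propto K^{2/5}. \label{law}
\end{equation}
For small $K$, every neutral mode at $R_c$ has $\lambda=0$, and $k\ell$ is within $o(1)$ of a minimizing value of $a$. Steady convective solutions of (\ref{ns}) bifurcate at a value of $R$ obeying the same law.

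For $\rho_A=0$ and each $F>0$ there is exactly one marginal state. It is regular, with $\partial_RB(0)<0$. For almost every pair $(F,\rho_A)$, all marginal states are regular.}
\medskip

At fixed $\rho_A$ and $F$, the critical $qN$ therefore tends to $\Gamma R_S/(8\rho_A)$ with a correction proportional to $N^{-1/5}$. The number of rolls at onset grows as $N^{1/5}$. The modes of a box are also modes of the infinite layer, so the threshold of~\cite{km} cannot have a limit greater than $R_S$.

\bigskip

\paragraph*{The conductive regime.}
The first step is to show that the entropy inversion always starts at the base.

\medskip
{\bf Lemma 1.} {\em If $B(d)=0$, then $B'(d)>0$.}
\medskip

Here $R>0$, so $G>0$ for $y<1$. Let a dot denote the downward derivative $-(T/F)\,d/dy$, and put $\varphi=n^2\chi/\hat\kappa$, which increases with $n$. The static equations read
$$
\dot T=GT,\qquad \dot n=\frac{n(1-GZ)}{(\nu Z)_\nu},\qquad \frac{\dot G}{G}=E_1-\frac G2-E_2,
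$$
with $E_1=RT^2\varphi/(F^2G)$ and $E_2(n,G)=\hat\kappa_n\dot n/\hat\kappa$. On $[d,1]$ one has $G\le G_a=(1+Z+\nu Z_\nu/Z)^{-1}<1/Z$, so $\dot n>0$. Since $Z$ is a power series in $\nu$ with positive coefficients, $\dot G_a\le0$. It suffices to prove $\dot G>0$, which is true at the top.

Suppose that $E_2/\varphi$ is nonnegative and nonincreasing in $n$ at fixed $G$. At a first zero of $\dot G$ one would have $E_1>E_2$, and the dot derivative of $\dot G/G$ would be
$$
2GE_1+\dot n\,(E_1\varphi_n/\varphi-\partial_nE_2)>0,
$$
which is impossible.

To check the supposition, put $j=\nu^2\chi$, $c=\frac94+\frac4\pi$ and $e=3+(1/\chi)_\nu$. Then
$$
\frac{E_2}{\varphi}=\rho_A^2\,\frac{1-GZ}{\nu\chi}\;\frac{e+cj_\nu}{1+2j_\nu}.
$$
Direct differentiation gives $0<e_\nu\le32/9$, $e\ge23/16>0.4c$ and $j_\nu=\nu(2-\frac{21}{16}\nu+\frac7{16}\nu^2)/(1-\nu)^3$. Also $j_\nu\ge2\nu\chi\ge2\nu/(1-\nu)$, so $\nu j_{\nu\nu}/j_\nu\le1+3\nu/(1-\nu)\le1+\frac32j_\nu$. Therefore
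$$
\nu\,\partial_\nu\ln\frac{e+cj_\nu}{1+2j_\nu}\le\frac{32/9}{2c}+\frac{0.1\,j_\nu(1+\frac32j_\nu)}{(0.4+j_\nu)(0.5+j_\nu)}<0.51+0.15 .
$$
Since $\nu\,\partial_\nu\ln(\nu\chi)\ge1$ and $Z$ increases, the lemma follows.

Consider next regularity in the dilute gas. As in~\cite{hmd}, take the pressure as coordinate. With $b=(R/2)^{1/2}$, the variable $\xi=bp/F$ runs from $\xi_0$ at the top to $\xi_1=\xi_0+b$ at the base. The function $\psi=\partial_\xi\ln\sqrt T$ satisfies
\begin{equation}
\psi_\xi=1-\psi^2-\psi/\xi,\qquad\psi(\xi_0)=0,\qquad G=2\xi\psi,\qquad F=\int_{\xi_0}^{\xi_1}T\,\frac{d\xi}{\xi}. \label{ric}
\end{equation}
The last equation fixes the height. By comparison, $\psi$ increases with $\xi_0$ at fixed $\xi-\xi_0$, and decreases with $\xi_0$ at fixed $\xi$. Regarding the integral as a function $F(\xi_0,b)$, one finds
$$
\partial_{\xi_0}F\le-F/\xi_1,\qquad \partial_bF=(1-G_1F)/\xi_1,
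$$
where $G_1$ is $G$ at the base. The integral falls from $\infty$ to $0$ as $\xi_0$ grows, so for each $R$ there is one conductive state, and it is nondegenerate.

While $G_1\le1$, these relations give $d\xi_0/db>-1$ at fixed $F$, that is, $d\xi_1/db>0$. As a function of $(\xi_1,b)$, $G_1$ has positive partial derivatives, so $dG_1/db>0$. Finally, $G_1$ vanishes at $R=0$ and is unbounded as $R\to\infty$. It therefore crosses $G_a=1/2$ exactly once, and transversally.

At finite density, prescribe $\nu\in(0,1)$ and $RT^2n^2/F^2>0$ at the top and integrate downwards. Both $G$ and $\nu$ increase, and $G_a\to0$ as $\nu\to1$, so $G$ meets $G_a$. By Lemma 1 it does so transversally. After a change of units, this parametrizes all marginal states analytically by a connected open subset of the plane. Regularity means that two analytic Jacobians are nonzero, and it holds near the dilute limit. It thus fails only on a null set, whose image in the $(F,\rho_A)$ plane is null.

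\bigskip

\paragraph*{The critical Rayleigh number.}
Write $H_a=h(-\partial_z^2)+z$, where $h(t)=(t+a^2)^3/a^2$ is convex. Replacing $h$ by a tangent line bounds $H_a$ below by an Airy operator. The best tangent gives, for the $j$th eigenvalue,
$$
\mu_j(a)\ge\min_{t>0}\left[h(t)+(4\iota_j^3/27t)^{1/2}\right],
$$
where $\iota_1=2.338\ldots$ and $\iota_2=4.087\ldots$ are the zeros of ${\rm Ai}(-\iota)$. The bound diverges as $a\to0$ or $\infty$, so $\mu_c$ is attained. Using $h\ge27t^2/4$ gives $\mu_1>3.11$ and $\mu_2>6$.

The trial function $z\,e^{-tz^2/3}$, with $a^2=0.9\,t$, gives
$$
\mu_c\le\min_{t>0}\left[12.831\,t^2+(6/\pi t)^{1/2}\right]<3.56 .
$$
In particular, $\mu_c$ is a simple eigenvalue at each minimizing $a$.

\bigskip

\paragraph*{Linear modes.}
Let $\rho,P,\theta,s$ be the perturbations of $n,p,T,S$. Any two of them determine the others, as well as $\delta\kappa$ and $\delta I$. With $\nabla=(ik,\partial_y)$,
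\begin{equation}
\begin{gathered}
\lambda\rho+\nabla\cdot(n\vec v)=0,\qquad \lambda n\vec v+\nabla P+F\rho\hat y=K\nabla\cdot\tau,\\
nT(\lambda s+S'w)=n(\lambda\theta+T'w)+p\nabla\cdot\vec v=KQ,
\end{gathered}\label{lin}
\end{equation}
where $Q=\nabla\cdot(\kappa\nabla\theta)+(T'\delta\kappa)'-R\,\delta I$. Putting $\Sigma=P-K\tau_{yy}$, this becomes
\begin{equation}
\begin{aligned}
w'&=-iku-(\lambda\rho+n'w)/n, & u'&=\tau_{xy}/\eta-ikw,\\
K\tau_{xy}'&=\lambda nu+ik\Sigma+2ikK\eta(w'-iku),\quad & \Sigma'&=-F\rho-\lambda nw+ikK\tau_{xy},\\
J'&=\kappa k^2\theta+R\,\delta I+nT(\lambda s+S'w)/K,\quad & \kappa\theta'&=J-T'\delta\kappa .
\end{aligned}\label{ode}
\end{equation}
The system is closed by
$$
p_n\rho+p_T\theta=\Sigma-2ikK\eta u-K(\eta+\eta_b)(\lambda\rho+n'w)/n,
$$
which determines $\rho$ whenever ${\rm Re}\,\lambda>-c/K$.

Let $\D(\lambda,k)$ be the determinant of the map from the free data $(iu,\Sigma,\theta)$ at the top to $(w,i\tau_{xy},\theta)$ at the base. Its zeros are the eigenvalues. It is analytic in $\lambda$ and real for real $\lambda$. From now on $k\ge k_0$ may be any real number.

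Let $\|\cdot\|$ be the $L^2(0,1)$ norm, and put
$$
\|f\|_j=\sum_{i\le j}k^{j-i}\|\partial_y^if\|,\qquad X=\|\vec v\|_1+\|\theta\|_1,\qquad Y=\|\vec v\|+\|\theta\|+\|\rho\| .
$$
The sign $\lesssim$ hides constants independent of $k$, $\lambda$ and bounded $K$. Because $w$ vanishes on the walls, the viscous dissipation satisfies
$$
V=\int\eta\left(|iku-w'|^2+|u'+ikw|^2\right)+\eta_b|\nabla\cdot\vec v|^2\ \ge\ (\min\eta)\,\|\nabla\vec v\|^2 .
$$

Let ${\rm Re}\,\lambda\ge0$. Multiplying (\ref{lin}) by $p_n\rho^*/n$, $\vec v^{\,*}$ and $\theta^*/T$ and adding real parts gives
\begin{equation}
({\rm Re}\,\lambda)\,Y^2+KX^2\lesssim\|w\|\,Y+KXY . \label{en}
\end{equation}
Next put $\Omega=\exp(-\int_0^yF/p_n)$ and solve $\nabla^2\phi=\Omega P$ with $\phi'=0$ on the walls. Testing the momentum equation with $\nabla\phi/\Omega$ yields
\begin{equation}
\|P\|\lesssim(|\lambda|\,\|\vec v\|+\|\theta\|)/k+KX . \label{pr}
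\end{equation}
Use (\ref{pr}) if $|\lambda|\le k$, and the continuity equation otherwise. This gives the first of the bounds
\begin{equation}
Y\lesssim(k^{-1}+K)X,\qquad |\lambda|Y^2\lesssim X^2 . \label{yx}
\end{equation}
The second follows by testing each equation with its own unknown.

By (\ref{en}) and (\ref{yx}), the eigenvalues with ${\rm Re}\,\lambda\ge0$ are bounded at fixed $K$, and for small $K$ they require $k\lesssim K^{-1/2}$. An unstable eigenvalue must therefore reach the imaginary axis as $k$ is increased. {\em To prove stability it is enough to exclude $\lambda=i\omega$, $\omega$ real, for all $k\ge k_0$.}

Theorem 1 is proved by contradiction along a sequence $K\to0$, with subsequences taken freely. The states converge smoothly to a conductive state with profile $B_\infty$. If $B_\infty$ has a positive zero, Lemma 1 gives $\Ra\to\infty$. So if $\Ra$ is bounded, then $B_\infty>0$ on $(0,1]$, and Lemma 1 gives
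\begin{equation}
d\lesssim K^{2/5},\qquad B(y)\ge cy-CK^{2/5} \label{low}
\end{equation}
with $c,C>0$. The next two parts treat this case.

\bigskip

\paragraph*{Absence of fast oscillations.}
It will be shown that every neutral mode satisfies
\begin{equation}
|\omega|\lesssim(Kk)^{1/2}. \label{slow}
\end{equation}
Put $\Theta=\lambda\theta+T'w$. Test the momentum equation with $\vec v$, multiply by $\lambda=i\omega$, and substitute
$$
\lambda P=Fnw-np_n\nabla\cdot\vec v+p_T\Theta,\qquad \lambda\rho=-n\nabla\cdot\vec v-n'w,\qquad p_T\nabla\cdot\vec v=(KQ-n\Theta)/T .
$$
The terms without $K$ have a real sum, so $\omega V+{\rm Im}\int Q\,\Theta^*/T=0$. With $\beta_T=-T'/T\ge0$, this reads
\begin{equation}
\omega\Big[V+\int\frac{\kappa}{T}|\nabla\theta|^2\Big]-{\rm Im}\int Q\,\beta_Tw^*=O(|\omega|XY). \label{work}
\end{equation}
The last integral is $O(X^2)$. A large $|\omega|$ would force $X\lesssim Y$, contradicting (\ref{yx}). Hence $|\omega|\lesssim1$.

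For a finer estimate, introduce the vorticity $\zeta=ikw-u'$, which vanishes on both walls. The horizontal momentum equation and the curl of the momentum equation give
\begin{equation}
ikFn\alpha\theta=\lambda n\zeta-K\eta\nabla^2\zeta+e,\qquad \|e\|+\|kP\|\lesssim|\omega|Y+K\|\vec v\|_2 . \label{curl}
\end{equation}
Call a term negligible if it is $O\big(|\omega|XY+K(\|\vec v\|_2+\sup|\zeta'|)X\big)$.

Any integral of $\theta$ or $P$ against $(c_1w+c_2w')^*$, with smooth $c_1,c_2$, is negligible. Indeed $nw=-\int_0^y(iknu+\lambda\rho)$, so $c_1w+c_2w'=ikf_1+\lambda f_2$ with $\|f_1\|+\|f_2\|\lesssim Y$ and $\|f_1\|_1\lesssim X$. One then inserts (\ref{curl}) and integrates $\nabla^2\zeta$ by parts once.

Since $\theta(0)=0$ and $\beta_T(1)=0$, two integrations by parts produce no boundary terms. They turn $\int Q\beta_Tw^*$ into $\int\kappa\beta_T\theta\,\nabla^2w^*$ plus negligible terms. Now
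$$
\nabla^2w=ik\zeta-\left[(\lambda\rho+n'w)/n\right]'.
$$
The bracket contributes negligibly, its $\rho$ part after one more integration by parts. In the remaining term use (\ref{curl}) again. Equation (\ref{work}) becomes
\begin{equation}
\omega\Big[V+\int\frac{\kappa}{T}|\nabla\theta|^2+\int\frac{\kappa\beta_T}{F\alpha}|\zeta|^2\Big]=\text{negligible}, \label{pos}
\end{equation}
and all three terms in the bracket are nonnegative.

Higher derivatives are read directly from (\ref{lin}). The momentum equation gives $\|P\|_{j+1}\lesssim\|\vec v\|_j+\|\rho\|_j+K\|\vec v\|_{j+2}$, hence $\|P\|_2\lesssim X+K\|\vec v\|_3$. Together with the entropy equation and $Kk^2\lesssim1$, this gives
$$
K\|\theta\|_3+K\|\rho\|_3\lesssim X+K\|\vec v\|_3+K^2\|\vec v\|_4 .
$$
Differentiate the horizontal momentum equation twice to bound $u''''$, and the continuity equation three times to bound $w''''$. The result is
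$$
K\|\vec v\|_4\lesssim|\omega|\,\|\vec v\|_2+kX+Kk\|\vec v\|_3 .
$$
Interpolation now gives $\|\vec v\|_{j+1}\lesssim m^jX$ for $j\le3$, where
$$
m=(k/K)^{1/3}+(|\omega|/K)^{1/2}\lesssim K^{-1/2}.
$$
Thus $\sup|\zeta'|\lesssim m^{3/2}X$, and (\ref{pos}) implies
\begin{equation}
|\omega|\lesssim|\omega|\,Y/X+(Kk)^{1/2}+K^{1/4}|\omega|^{3/4}. \label{om}
\end{equation}

It remains to show that $Y/X\to0$. Otherwise $k$ is bounded, by (\ref{yx}). With $X=1$, the fields $\vec v,\theta,P$ are bounded in $H^1$. They converge uniformly to a nonzero solution of (\ref{lin}) with $K=0$ and $w(0)=\theta(0)=0$.

If the limit of $\lambda$ is nonzero, the entropy equation gives $s(0)=0$, hence $P(0)=0$. But with $c_s$ the adiabatic sound speed,
\begin{equation}
w'=\frac{F}{c_s^2}w-\Big(\frac{\lambda}{c_s^2}+\frac{k^2}{\lambda}\Big)\frac Pn,\qquad
P'=-\frac{F}{c_s^2}P-n\Big(\lambda+\frac B\lambda\Big)w, \label{ideal}
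\end{equation}
so the solution vanishes. If $\lambda\to0$, then $P=\rho=\theta=0$ and $Bw=0$, so it vanishes again. Hence $Y/X\to0$, and (\ref{om}) gives (\ref{slow}).

\bigskip

\paragraph*{Convection near the base.}
The slow modes are treated by rescaling about a point of maximum amplitude. For $M>0$ put
$$
U=\Big(\frac wk,\ \frac{iu}M,\ \frac{i\tau_{xy}}{M^2},\ \frac{k\Sigma}{KM^3},\ \frac{k\theta}{KM^4},\ \frac{kJ}{KM^5}\Big),\qquad z=M(y-y_0),
$$
$$
a=\frac kM,\qquad \Lambda=\frac{\lambda}{D_vM^2},\qquad \Pr=\frac{D_v}{D_T},\qquad \beta=\frac{k^2B}{D_vD_TM^6}.
$$
Suppose that $M\to\infty$, $k\lesssim M\lesssim(k/K)^{1/3}$, $\lambda/k\to0$ and $\Lambda$ is bounded. Up to coefficients that tend to zero, (\ref{ode}) becomes
$$
\begin{aligned}
\partial_zU_1&=-U_2, & \partial_zU_2&=U_3/\eta+a^2U_1,\\
\partial_zU_3&=-U_4+\eta(4a^2+\Lambda)U_2,\qquad & \partial_zU_4&=Fn\alpha U_5+a^2U_3-\eta a^2\Lambda U_1,\\
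\partial_zU_5&=U_6/\kappa, & \partial_zU_6&=\kappa(a^2+\Pr\Lambda)U_5+\eta\kappa\beta\,U_1/(Fn\alpha).
\end{aligned}
$$
In the limit all coefficients except $\beta$ are constant, and $W=U_1$ obeys
\begin{equation}
A(A+\Lambda)(A+\Pr\Lambda)W+\beta W=0 . \label{six}
\end{equation}
The wall conditions become $W=AW=0$, together with the vanishing of $A(A+\Lambda)W$ at the base, or of its derivative at the top.

Define the local scale
$$
M(y)=\max\left\{k,\ (k/K)^{2/7},\ (k^2|B(y)|/K^2)^{1/6}\right\}.
$$
Given a neutral mode, let $y_0$ maximize $|U(y)|$ computed with $M(y)$. Normalize the maximum to one and fix $M=M(y_0)$. The suppositions above hold, and (\ref{slow}) gives $|\Lambda|\lesssim(K/k)^{1/14}\to0$. Moreover $M(y)^6\le M^6(1+C|z|)$.

In the limit one thus obtains a nonzero, polynomially bounded solution of $A^3W+\beta W=0$, on the line or on a half-line ending at a wall. There are two cases, according to the limit of $\vartheta=k^2/(K^2M^7)\le1$.

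{\em (i) $\vartheta\to0$.} The limit of $\beta$ is constant. It is nonnegative, since (\ref{low}) gives $\beta\ge-C\vartheta^{4/5}$. By the definition of $M$, $a$ and $\beta$ do not both vanish. There is then no imaginary characteristic exponent, which excludes the whole line. On a half-line $W$ decays exponentially, and testing with $A^2W$ gives
$$
\int|\partial_zA^2W|^2+a^2|A^2W|^2+\beta|AW|^2=0
$$
for either wall. Hence $W=0$, and this case cannot occur.

{\em (ii) $\vartheta$ has a positive limit.} Then $k\le M$ gives $M\lesssim K^{-2/5}$, and $|B(y_0)|\lesssim1/M$. By (\ref{low}), $My_0$ is bounded. Measuring $z$ from the base, $\beta$ tends to $\beta_1(z-z_0)$ with $\beta_1>0$. By the standard theory of irregular singular points~\cite{wasow}, (\ref{six}) has three decaying and three growing solutions, whose leading exponents are $z^{7/6}$ times a positive constant times the sixth roots of unity. So $W$ decays, and
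$$
\int|A^{3/2}W|^2+\beta_1(z-z_0)|W|^2=0 .
$$
This requires $z_0>0$, so $z_0=\lim Md$. Consequently $d$, $1/M$ and $1/k$ are all of order $\ell$. Rescaling with $M=1/\ell$ gives $\beta=a^2(z-\mu)$, where $\mu=\lim d/\ell=\lim\Ra^{1/5}$. Thus $H_aW=\mu W$ and $\mu\ge\mu_c$. This proves the stability half of Theorem 1.

For the converse, let $k\ell\to a>0$ and $d/\ell\to\mu$, and let $\lambda\ell^2/D_v$ tend to a complex number $\Lambda$. Apply the same argument to a solution that satisfies only the conditions at the top. In case (i) one now has $M\ell\to\infty$ and $y_0/\ell\to\infty$. The $\lambda$ terms and the base both disappear from the limit, so that case is again excluded.

The three-dimensional space of base values of these solutions therefore converges to that of the decaying solutions of (\ref{six}) with $\beta=a^2(z-\mu)$. Write both spaces locally as graphs over a fixed real subspace. Then $\D$, divided by a nonvanishing analytic factor, converges locally uniformly to the determinant $\D_\infty(\Lambda,\mu)$ of the half-line problem.

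For $\Lambda\ge0$, the lowest eigenvalue of $H=a^{-2}A(A+\Lambda)(A+\Pr\Lambda)+z$ increases strictly and without bound with $\Lambda$. Choose admissible $k$ such that $k\ell$ tends to a minimizing $a$. If $\mu>\mu_c$, then $\D_\infty$ has an isolated zero at some $\Lambda>0$, and Hurwitz's theorem gives an unstable mode.

The zero at $(\Lambda,\mu)=(0,\mu_c)$ is simple in each variable. Indeed the kernel is one-dimensional, and a double zero would put $W$ or $(\partial_\Lambda H)W$ in the range of $H_a-\mu_c$. Both have a positive scalar product with $W$, so this is impossible. Two consequences are needed for Theorem 2:

(a) When $\mu\to\mu_c$, $\D$ has exactly one zero near $\Lambda=0$. Zeros come in conjugate pairs, so it is real.

(b) $\D(0,k)$ changes sign at $\mu=\mu_c+o(1)$.

\bigskip

\paragraph*{Convection far above threshold.}
If $\Ra\to\infty$, the instability is inherited from the ideal fluid. There are two possibilities. If $d$ has a positive limit, put $\delta=1$ and $k=k_0$. If $d\to0$, put $\delta=d$ and choose $k$ with $kd\to1$. In both cases $K=o(\delta^{5/2})$.

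Write $z=y/\delta$ and $\lambda=\delta^{1/2}\hat\lambda$, with $\hat\lambda$ in a compact subset of ${\rm Re}\,\hat\lambda>0$. Add a force $\delta^{1/2}f(z)\hat y$ to the momentum equation. Put $Y_\delta=\|\vec v\|+\|(y+\delta)^{-1/2}\theta\|$. Then
\begin{equation}
Y_\delta+\|P\|/\delta+\delta\|w'\|\lesssim\|(1+z)^{-1/2}w\|+\|f\| . \label{res}
\end{equation}
For $\delta=1$ this follows from (\ref{en}) and the continuity equation.

For $\delta=d$, fix $C$ so that $B+Cd$ is comparable to $y+d$. Test the momentum equation with $\vec v$, and the entropy equation with $F^2\alpha^2\theta/[c_p(B+Cd)]$. The buoyancy terms cancel up to $d\,|w\theta|/(y+d)$. With $X_d=\|\vec v\|_1+\|(y+d)^{-1/2}\nabla\theta\|$, one gets
$$
d^{1/2}Y_d^2+KX_d^2\lesssim d^{1/2}Y_d\left(\|(1+z)^{-1/2}w\|+\|f\|\right)+\|P\|(Y_d+\|P\|)+KX_d\left(Y_d/d+d^{-1/2}\|P\|\right).
$$
As in (\ref{pr}), $\|P\|\lesssim d(Y_d+\|f\|)+KX_d$. Since $K=o(d^{5/2})$, the last two terms can be absorbed, and (\ref{res}) follows.

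In the variable $z$, weak limits of solutions obeying (\ref{res}) solve a Dirichlet problem. For $\delta=1$ it comes from (\ref{ideal}), with $E=\exp\int_0^yF/c_s^2$ and $W=w/E$. For $\delta=d$ it comes from the curl of the momentum equation, with $W=w$. The two problems are
$$
-\Big(\frac{nE^2W'}{k^2+\lambda^2/c_s^2}\Big)'+nE^2\Big(1+\frac{B_\infty}{\lambda^2}\Big)W=\frac{Ef}{\lambda},\qquad
-W_{zz}+\Big(1+\frac{B_\infty'(0)(z-1)}{\hat\lambda^2}\Big)W=\frac{f}{n(0)\hat\lambda}.
$$
In each, the lowest eigenvalue of the operator on the left is negative for small $\hat\lambda>0$ and positive for large $\hat\lambda$. It vanishes at some $\hat\lambda_0$, with a positive eigenfunction. By analyticity, the homogeneous problem has no solution on a small circle about $\hat\lambda_0$.

On that circle the forced solutions with $K>0$ are bounded uniformly in terms of $f$. Otherwise one could normalize the right side of (\ref{res}) to one, with $f\to0$. The weighted norm is compact with respect to the $H^1$ norm in $z$, so the limit would be a nonzero homogeneous solution.

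If the circle enclosed no eigenvalue, the maximum principle would give the same bound at $\hat\lambda_0$. The limit problem would then be solvable at $\hat\lambda_0$ for a smooth bump $f\ge0$. This is false, since $f$ is not orthogonal to the eigenfunction. Theorem 1 is proved.

\bigskip

\paragraph*{Steady convective rolls.}
Rolls of a molecular gas close to the Boussinesq limit were constructed in~\cite{npt}. The difficulty, there and here, is that the continuity equation loses a derivative. It is handled by the usual device of freezing the transport velocity, followed by Krasnosel'skii's degree argument.

\medskip
{\bf Lemma 2.} {\em Fix $K$ and a branch of nondegenerate conductive states, one of which is stable. If $\D(0,k)$ changes sign at $R_*$ for an admissible $k$, then (\ref{ns}) has classical steady solutions with $\vec v\ne0$ and the prescribed mass, arbitrarily close to the conductive state and with $R$ arbitrarily close to $R_*$.}
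\medskip

Use fields of period $2\pi/k$, with $u$ odd in $x$ and the others even. They satisfy either lateral condition. Let $\mathcal X^j$ consist of the perturbations $\Psi=(\rho,\vec v,\theta)\in H^j\times H^{j+1}\times H^{j+1}$ that have $\int\rho=0$ and obey the wall conditions. The steady equations read
$$
\mathcal L_R\Psi=(h,f),\qquad h=-\nabla\cdot(\rho\vec v),
$$
where $f(\Psi)$ collects the nonlinear momentum and energy terms.

The principal part of $\mathcal L_R$ is triangular, with a Stokes block and a Laplace block. So $\mathcal L_R$ is Fredholm of index zero from $\mathcal X^j$ to the pairs $(h,f)\in H^j\times H^{j-1}$ with $\int h=0$. Its kernel at $R_*$ involves finitely many harmonics, and not the zeroth, by nondegeneracy. Their determinants are analytic in $R$ and not identically zero. Replace $k$ by its largest multiple whose determinant changes sign at $R_*$. The product of the determinants that vanish at $R_*$ then changes sign.

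Let $\Pi_0$ be the orthogonal projector on the kernel. Let smooth functions $e_i$, each in a single harmonic, form a basis of a complement of the range. For $R$ near $R_*$, the linear problem
\begin{equation}
\mathcal L_R\Psi+\sum_i\gamma_ie_i=(h,f),\qquad \Pi_0\Psi=\varepsilon \label{bord}
\end{equation}
has a unique solution $(\Psi,\gamma)$. For $h=f=0$ write $\gamma=\gamma_0(R)\varepsilon$. In each harmonic, (\ref{bord}) reduces to a bordered version of the matrix defining $\D$. By Jacobi's identity for minors of an inverse, $\det\gamma_0$ is the product above times a continuous nonvanishing factor. It therefore changes sign.

For $f=0$ and $\varepsilon=0$, the density has the form
$$
\rho=c\,h+\mathcal Ch,\qquad c=K(\eta+\eta_b)/(np_n),
$$
with $\mathcal C$ bounded from $H^j$ to $H^{j+1}$ for $j\ge1$. To see this, note that the momentum equation puts $\nabla[P-K(\eta+\eta_b)\nabla\cdot\vec v]-K\nabla^\perp(\eta\zeta)$ in $H^j$. Its curl is a Dirichlet problem for $\eta\zeta$, so both $\eta\zeta$ and the bracket lie in $H^{j+1}$. One then substitutes $\nabla\cdot\vec v=(h-n'w)/n$.

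Given a small $\Psi_1\in\mathcal X^3$ with velocity $\vec v_1$, solve (\ref{bord}) with $f=f(\Psi_1)$ and $h=-\nabla\cdot(\rho\vec v_1)$. If $\rho_0$ is the density obtained for $h=0$, this means
\begin{equation}
\rho+c\,\nabla\cdot(\rho\vec v_1)+\mathcal C\,\nabla\cdot(\rho\vec v_1)=\rho_0 . \label{tr}
\end{equation}
For $\vec v_1$ small in $H^4$ and tangent to the walls, the transport operator formed by the first two terms has a uniformly bounded inverse on $H^2$ and on $H^3$~\cite{bdv}. The third term is a small bounded perturbation in both spaces. Equation (\ref{tr}) thus bounds $\rho$, and then $h$, in $H^3$, so that
$$
\|\Psi\|_{\mathcal X^3}\lesssim|\varepsilon|+\|\Psi_1\|_{\mathcal X^3}^2 .
$$

The map $\Psi_1\mapsto\Psi$ therefore preserves a ball of radius $C|\varepsilon|$ in $\mathcal X^3$. Subtracting two copies of (\ref{tr}) and using $\|\nabla\cdot(\rho\,\delta\vec v)\|_{H^2}\lesssim\|\rho\|_{H^3}\|\delta\vec v\|_{H^3}$ shows that it contracts in $\mathcal X^2$, by a factor $O(|\varepsilon|)$. The ball is closed in $\mathcal X^2$. Hence there is a fixed point, continuous in $(\varepsilon,R)$, with $\gamma=\gamma_0(R)\varepsilon+O(|\varepsilon|^2)$.

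On a small sphere $|\varepsilon|={\rm const}$, the map $\gamma$ has opposite degrees on the two sides of $R_*$. It therefore vanishes somewhere on the sphere at an intermediate $R$. The resulting solution depends on $x$. It must have $\vec v\ne0$, since $\nabla p=-Fn\hat y$ would make every field independent of $x$. This proves Lemma 2.

Theorem 2 now follows. On a regular branch, $d$ is the positive part of $-(R-R_S)\,\partial_RB(0)/B'(0)$, up to a factor tending to one. Theorem 1 then gives (\ref{law}). Case (ii) gives the wave number, (a) gives $\lambda=0$, and (b) with Lemma 2 gives the rolls.

\bigskip

\paragraph*{Convection at arbitrary Knudsen number.}
A second mechanism does not need small $K$. It is the negative lateral compressibility known to cause phase separation without gravity~\cite{phase}.

\medskip
{\bf Theorem 3.} {\em Let $\rho_A=0$, and let $F>0$ and $K>0$ be arbitrary. If $\Gamma$ is large enough, the conductive state is unstable for some $R<200$, and steady convective solutions bifurcate at some $R<200$.}
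\medskip

Put $\Pi(b)=\int_{\xi_0}^{\xi_1}T\,d\xi$ along the branch (\ref{ric}). Multiplying the mass by a factor multiplies $b$ by the same factor. The derivative of the lateral force $\int p\,dy$ with respect to the mass is therefore $\Pi'(b)$, which equals $1$ at $R=0$.

With $t=\xi-\xi_0$, comparison in (\ref{ric}) gives $\max(0,1-1/t)\le\psi\le\tanh t$. Hence
$$
\Pi(1)\ge\int_0^1\frac{\cosh^2t}{\cosh^21}\,dt>0.59,\qquad
\Pi(10)\le\int_0^9\frac{e^{-2t}\,dt}{(1-t/10)^2}+100\,e^{-18}<0.57 .
$$
So $\Pi'<0$ at some $R_1<200$.

In (\ref{ode}) with $\lambda=0$, put $w=k^2\tilde w$, $iu=k\tilde u$ and $i\tau_{xy}=k\tilde\tau$. As $k\to0$ the system tends to the linearized static equations, together with $K\tilde\tau'=-P$, $\tilde u'=\tilde\tau/\eta$ and $(n\tilde w)'=-n\tilde u$. The datum $\tilde u(1)$ affects only $\tilde w(0)$, and $K\tilde\tau(0)=\int P\,dy$.

Up to a nonvanishing factor, $k^{-2}\D(0,k)$ thus tends to the determinant of the static problem at fixed lateral force. That determinant is $\Pi'$ times the one at fixed mass, which never vanishes. For small $k_0$, then, $\D(0,k_0)$ has opposite signs at $R=0$ and $R_1$.

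At $R=0$ the identity behind (\ref{en}) has no right side, so the state is stable and Lemma 2 applies. For large real $\lambda$, $\D$ has no zeros and so keeps one sign for $0\le R\le R_1$. At $R_1$ it must therefore vanish at some $\lambda>0$. This proves Theorem 3.

\bigskip

To summarize, thermal convection in a large granular system starts in a layer of thickness $\mu_c\ell$ at the base, when the Rayleigh number of that layer reaches $\mu_c^5$, a constant between 290 and 572. As a check, Khain and Meerson report $R_c\approx2.85$ for $K=0.02$ under strong gravity. With $T_{\rm base}/g$ as unit of length, their Bessel profile then has $d\approx0.394$, $B'\approx2.09$ and $D_vD_T\approx4.03\times10^{-5}$, so $\Ra\approx490$.

The approach to the Schwarzschild value is very slow. For a dilute gas, to leading order in $F$, Eq.~(\ref{law}) reads
$$
R_c\simeq\frac F2\left[1+\mu_c\Big(\frac{K}{2F}\Big)^{2/5}\right].
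$$
At $F=0.1$ the second term is still about $0.4$ when $K=10^{-3}$, which accounts for the apparent gap in~\cite{km}. The system of~\cite{rrc} has $\mu_c\ell>1$ and is too small for (\ref{law}) to apply, so its threshold $qN\approx4$ is a finite-size value. The theorems concern the hydrodynamic equations. They do not decide whether the bifurcation is supercritical, and they do not address the drift of the rolls seen in the periodic channel.

\begin{thebibliography}{99}
\bibitem{rrc} R. Ram\'{\i}rez, D. Risso, and P. Cordero, Phys. Rev. Lett. {\bf 85}, 1230 (2000).
\bibitem{exp} R. D. Wildman, J. M. Huntley, and D. J. Parker, Phys. Rev. Lett. {\bf 86}, 3304 (2001); G. Pontuale, A. Gnoli, F. Vega Reyes, and A. Puglisi, Phys. Rev. Lett. {\bf 117}, 098006 (2016).
\bibitem{hmd} X. He, B. Meerson, and G. Doolen, Phys. Rev. E {\bf 65}, 030301(R) (2002).
\bibitem{dense} P. Eshuis {\em et al.}, Phys. Rev. Lett. {\bf 104}, 038001 (2010); P. Shukla {\em et al.}, J. Fluid Mech. {\bf 761}, 123 (2014).
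\bibitem{km} E. Khain and B. Meerson, Phys. Rev. E {\bf 67}, 021306 (2003); cond-mat/0208423.
\bibitem{veronis} G. Veronis, Astrophys. J. {\bf 137}, 641 (1963).
\bibitem{mf} A. Manela and I. Frankel, J. Fluid Mech. {\bf 565}, 461 (2006).
\bibitem{edd} A. S. Eddington, {\em The Internal Constitution of the Stars} (Cambridge University Press, 1926).
\bibitem{jr} J. T. Jenkins and M. W. Richman, Phys. Fluids {\bf 28}, 3485 (1985).
\bibitem{wasow} W. Wasow, {\em Asymptotic Expansions for Ordinary Differential Equations} (Wiley, New York, 1965).
\bibitem{npt} T. Nishida, M. Padula, and Y. Teramoto, J. Math. Fluid Mech. {\bf 15}, 525 and 689 (2013).
\bibitem{bdv} H. Beir\~ao da Veiga, Ricerche Mat. {\bf 36} (suppl.), 173 (1987).
\bibitem{phase} E. Khain and B. Meerson, Phys. Rev. E {\bf 66}, 021306 (2002); M. Argentina, M. G. Clerc, and R. Soto, Phys. Rev. Lett. {\bf 89}, 044301 (2002).
\end{thebibliography}

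\end{document}
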